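\documentclass[12pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title[Graphs achieving Steffen's bound]{A short proof of the ring theorem for graphs achieving Steffen's edge coloring bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steffen proved that a graph with maximum degree $\Delta$, multiplicity $\mu$ and girth $g$ has chromatic index at most $\Delta+\lceil \mu/\lfloor g/2\rfloor\rceil$. Chen, Fiujlaali, Johnsen-Yu and McDonald showed that, when $g\ge 5$ and this bound is at least $\Delta+2$, every graph achieving it contains a ring graph with the same chromatic index. Their proof combines the Goldberg--Seymour theorem with a long case analysis. We give a short proof, in which the case analysis is replaced by a count of the distance layers around one vertex. The Goldberg--Seymour theorem is not needed: the only result quoted in the proof is Tashkinov's theorem on trees.
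\end{abstract}

\subjclass[2020]{05C15}
\keywords{Edge coloring, chromatic index, girth, ring graphs, Tashkinov trees}

\maketitle

\section{Introduction}

Graphs in this paper are finite and loopless, and parallel edges are allowed. For terms not defined here, see West~\cite{West}. A {\it $q$-edge-coloring} gives each edge one of $q$ colors so that edges with a common end get different colors, and the {\it chromatic index} $\chi'(G)$ is the smallest $q$ for which $G$ has such a coloring. We write $\Delta(G)$ for the maximum degree of $G$ and $\mu(G)$ for its {\it multiplicity}, the largest number of edges joining two vertices. The {\it girth} $g(G)$ is the length of a shortest cycle in the underlying simple graph $\underline{G}$, and is infinite if $\underline{G}$ is a forest. We call $G$ a {\it ring graph} if $\underline{G}$ is a cycle.

The classical bound $\chi'(G)\le\Delta(G)+\mu(G)$ is due to Vizing~\cite{Vizing} and Gupta~\cite{Gupta}. Steffen showed that its second term can be reduced when there are no short cycles.

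\begin{theorem}[Steffen~\cite{Steffen}]\label{thm-steffen}
Every graph $G$ of finite girth satisfies
\[
\chi'(G)\le \Delta(G)+\left\lceil \frac{\mu(G)}{\lfloor g(G)/2\rfloor}\right\rceil .
\]
\end{theorem}

Equality holds for ring graphs of odd order in which all edges have the same multiplicity. Stiebitz, Scheide, Toft and Favrholdt~\cite[Chapter~9]{SSTF} asked to what extent ring graphs account for the cases of equality. (McDonald~\cite{McDonald} treated the corresponding problem for Goldberg's bound in terms of the odd girth.) Their question led to the following theorem, of which we give a new proof.

\begin{theorem}[Chen, Fiujlaali, Johnsen-Yu, McDonald~\cite{CFJM}]\label{thm-main}
Let $g\ge5$ be an integer. Suppose that a graph $G$ satisfies $g(G)\ge g$, $\mu(G)\ge\lfloor g/2\rfloor+1$ and
\[
\chi'(G)=\Delta(G)+\left\lceil \frac{\mu(G)}{\lfloor g/2\rfloor}\right\rceil .
\]
Then some ring graph $R\subseteq G$ has $\chi'(R)=\chi'(G)$.
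\end{theorem}

The proof in~\cite{CFJM}, which is the only earlier one we know, starts from the Goldberg--Seymour theorem~\cite{CHYZ,CJZ,Jing}. It then partitions a critical graph into successive shortest cycles and a forest, and analyzes the partition in seven cases for $g\ge6$, with a further case analysis for $g=5$.

Our proof rests on one counting lemma. A graph with too many edges to be colored has no independent set containing half of its vertices. But if some vertex has three neighbors, then the distance layers around a suitable vertex are large, and alternate layers form such a set (for $g=5$, the first three layers already contain too many vertices). Together with the Goldberg--Seymour theorem, this lemma gives Theorem~\ref{thm-main} at once. With one short recoloring argument, we can instead use the much easier theorem of Tashkinov~\cite{Tashkinov} from which the proofs in~\cite{CHYZ,CJZ,Jing} begin.

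The case $g=4$ is left open in~\cite{CFJM}, and we note that Theorem~\ref{thm-main} does not extend to it. Join two elements of $\mathbb{Z}_{11}$ by three parallel edges whenever they differ by $\pm1$ or $\pm4$. This graph has girth $4$, maximum degree $12$ and $66$ edges. Its chromatic index is at least $\lceil 66/5\rceil=14$, which is Steffen's bound, while each of its ring subgraphs has chromatic index at most $6+3=9$.

Section~\ref{prelim} contains the statement of Tashkinov's theorem and the counting lemma. Theorem~\ref{thm-main} is proved in Section~\ref{mainpf}.

The degree $d_G(v)$ counts edges, so it may exceed the number of neighbors of $v$. An edge {\it leaves} a vertex set $X$ if exactly one of its ends is in $X$. The part of a path $P$ from $u$ to $v$ is denoted by $P[u,v]$.

\section{Preliminaries}\label{prelim}

Let $e$ be an edge of a graph $G$, and let $\varphi$ be a $q$-edge-coloring of $G-e$. A color is {\it missing} at a vertex $v$ if no edge at $v$ has that color, and is {\it missing in} a vertex set if it is missing at some vertex of the set. If $\alpha$ is missing at $v$ and $\beta\ne\alpha$, then the {\it $(\alpha,\beta)$-path from $v$} is the maximal path starting at $v$ whose edges are colored $\alpha$ or $\beta$. Interchanging the two colors on this path gives another $q$-edge-coloring of $G-e$.

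A {\it Tashkinov tree} for $\varphi$ is a tree built as follows. Start with $e$ and its ends, and then any number of times add an edge, together with its new end, that leaves the current vertex set and whose color is missing in that set. For a proof of the next theorem, see also~\cite[Theorem~5.1]{SSTF}.

\begin{theorem}[Tashkinov~\cite{Tashkinov}]\label{thm-tash}
Let $G$ be a graph with $\chi'(G)=q+1$, where $q\ge\Delta(G)+1$. Let $e\in E(G)$ and let $\varphi$ be a $q$-edge-coloring of $G-e$. Then no color is missing at two distinct vertices of a Tashkinov tree for $\varphi$.
\end{theorem}

The counting lemma does not involve colorings. Its proof is a variant of the usual proof of the Moore bound. The minimum degree estimate in it is standard (compare~\cite[Lemma~2.2]{CFJM}), and second neighborhoods and the parity of cubic graphs are also used in one case of the original proof~\cite[Section~3.5]{CFJM}.

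\begin{lemma}\label{lem-count}
Let $k,t\ge2$ be integers, and let $H$ be a connected graph of odd order $n$ with $g(H)\ge\max\{2k,5\}$ and $\mu(H)\le kt$. If
\[
2|E(H)|>(n-1)\bigl(\Delta(H)+t-1\bigr),
\]
then $H$ is a ring graph.
\end{lemma}

\begin{proof}
Put $\Delta=\Delta(H)$, $M=kt$ and $r=(n+1)/(2k)$. If $I$ is an independent set, then every edge has an end outside $I$, so $(n-|I|)\Delta\ge|E(H)|>(n-1)\Delta/2$. As $n$ is odd,
\begin{equation}\label{eq-indep}
|I|\le \frac{n-1}{2}=kr-1 .
\end{equation}
In particular $H$ is not bipartite, so $n\ge\max\{2k,5\}$ and $r>1$.

Both sides of the assumed inequality are even. Hence
\[
2|E(H)|-(n-1)\Delta\ \ge\ (n-1)(t-1)+2\ =\ rM+\frac{(n-3)(t-2)}{2}\ \ge\ rM .
\]
Since all degrees are at most $\Delta$, it follows that
\begin{equation}\label{eq-degree}
\sum_{w\in S}d_H(w)\ge(|S|-1)\Delta+rM\qquad\text{for all } S\subseteq V(H).
\end{equation}
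Taking $|S|=1$ shows that $\Delta\ge rM$, and that every vertex has at least $r$ neighbors, and therefore at least two.

Choose a vertex $v$ with the largest number $j$ of neighbors. If $j=2$, then $H$ is a ring graph, so suppose that $j\ge3$. Let $N_i$ be the set of vertices at distance $i$ from $v$, and let $s=|N_2|$. Since $g(H)\ge5$, the set $N_1$ is independent and each vertex of $N_2$ has only one neighbor in $N_1$. Counting the edges between $N_1$ and $N_2$ and using~\eqref{eq-degree}, we obtain
\[
sM\ \ge\ \sum_{w\in N_1}d_H(w)-d_H(v)\ \ge\ (j-2)\Delta+rM\ \ge\ (j-1)rM .
\]
Thus $s\ge(j-1)r\ge2r$. We claim that
\begin{equation}\label{eq-layer}
1+s>3r-1\qquad\text{and}\qquad j+s>4r-1 .
\end{equation}
If $j\ge4$, this follows from $s\ge3r$ and $j\ge r$. Let $j=3$. As $n$ is odd, $\underline{H}$ is not cubic, so some vertex has two neighbors and $r\le2$. If $r<2$, then~\eqref{eq-layer} follows from $s\ge2r$. If $r=2$, then~\eqref{eq-layer} says that $s\ge5$. If this failed, two vertices $w_1,w_2\in N_1$ would each have only one neighbor in $N_2$. As $v$ has a third neighbor, we would get $d_H(w_1)+d_H(w_2)<d_H(v)+2M\le\Delta+rM$, contrary to~\eqref{eq-degree}. This proves~\eqref{eq-layer}.

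If $k=2$, then~\eqref{eq-layer} gives $n\ge1+j+s>4r=n+1$, which is absurd. So $k\ge3$. Since $g(H)\ge2k$, for $1\le i\le k-1$ the set $N_i$ is independent and each of its vertices has exactly one neighbor in $N_{i-1}$, and hence also a neighbor in $N_{i+1}$. Consequently
\[
2r\le s=|N_2|\le\dots\le|N_{k-1}|,
\]
and $I=N_{k-1}\cup N_{k-3}\cup\cdots$ is independent. The last layer in this union is $N_0$ if $k$ is odd and $N_1$ if $k$ is even, so
\[
|I|\ \ge\
\begin{cases}
1+s+(k-3)r & \text{if $k$ is odd},\\
j+s+(k-4)r & \text{if $k$ is even}.
\end{cases}
\]
By~\eqref{eq-layer}, both expressions exceed $kr-1$. This contradicts~\eqref{eq-indep}.
\end{proof}

\section{The proof of Theorem~\ref{thm-main}}\label{mainpf}

Let $G$ be as in Theorem~\ref{thm-main}, and fix
\[
k=\lfloor g/2\rfloor\ge2,\qquad t=\lceil\mu(G)/k\rceil\ge2,\qquad q=\chi'(G)-1 .
\]
We use only the properties
\[
\chi'(G)=q+1,\qquad \Delta(G)\le q-t+1,\qquad \mu(G)\le kt,\qquad g(G)\ge\max\{2k,5\}.
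\]
These pass to every subgraph with the same chromatic index. So we may assume that $G$ is {\it critical}, that is, every proper subgraph of $G$ has a $q$-edge-coloring.

At this point the Goldberg--Seymour theorem would finish the proof. It says that a critical graph with $\chi'(G)=q+1\ge\Delta(G)+2$ has odd order and more than $q(|V(G)|-1)/2$ edges. Critical graphs are connected, so Lemma~\ref{lem-count} would apply to $G$ itself. The rest of this section does without that theorem.

Fix an edge $e$, with ends $x$ and $y$. In any $q$-edge-coloring $\varphi$ of $G-e$, at least one color is missing at every vertex, and at least two are missing at each of $x$ and $y$. Let $X_\varphi$ be the vertex set of a maximal Tashkinov tree for $\varphi$. By Theorem~\ref{thm-tash} and maximality,
\begin{equation}\label{eq-closed}
\begin{gathered}
\text{each color missing in $X_\varphi$ is missing at exactly one vertex of $X_\varphi$,}\\
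\text{and appears on no edge leaving $X_\varphi$.}
\end{gathered}
\end{equation}
Let $H_\varphi$ be the graph on $X_\varphi$ formed by $e$ and those edges of $G[X_\varphi]$ whose colors are missing in $X_\varphi$. It contains the tree, so it is connected.

\begin{claim}\label{cla-ring}
The following hold for every $q$-edge-coloring $\varphi$ of $G-e$.
\begin{enumerate}
\item[(a)] $H_\varphi$ is a ring graph of odd order, and each color missing in $X_\varphi$ appears on exactly $(|X_\varphi|-1)/2$ of its edges.
\item[(b)] If $\sigma$ is missing at $x$ and $\tau$ is missing at $y$, then the $(\sigma,\tau)$-path $Q$ from $x$ ends at $y$, and $Q+e$ has the same underlying simple graph as $H_\varphi$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $n=|X_\varphi|$, and let $p$ be the number of colors missing in $X_\varphi$. By~\eqref{eq-closed}, each of these colors forms a matching of $H_\varphi$ covering all vertices but one. So $n$ is odd and $2|E(H_\varphi)|=p(n-1)+2$. Each of the other $q-p$ colors appears at every vertex of $X_\varphi$, on an edge not in $H_\varphi$. Hence
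\[
\Delta(H_\varphi)\le\Delta(G)-(q-p)\le p-t+1,
\]
and Lemma~\ref{lem-count} shows that $H_\varphi$ is a ring graph.

(b) By~\eqref{eq-closed}, the colors $\sigma$ and $\tau$ are distinct and $Q$ is a nontrivial path in $H_\varphi$. One of these colors is missing at its last vertex, which must therefore be $y$. The first edge of $Q$ has color $\tau$ and the last has color $\sigma$. So $Q+e$ is a cycle of length at least three in the ring graph $H_\varphi$, and it must go around the whole ring.
\end{proof}

Now fix $\varphi$, and write $X=X_\varphi$ and $n=|X|$. Let $R$ be the ring graph formed by all edges of $G$ whose ends are adjacent in $H_\varphi$. The recoloring in the next proof is the known ``exit vertex'' argument for Tashkinov trees; see Favrholdt, Stiebitz and Toft~\cite{FST}, Scheide~\cite{Scheide}, and the summary in~\cite[Section~2.3]{CGKPS}. It is effective here because, by Claim~\ref{cla-ring}(b), two colors suffice to trace out the ring.

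\begin{claim}\label{cla-full}
Under $\varphi$, each of the $q$ colors appears on $(n-1)/2$ edges of $R$.
\end{claim}

\begin{proof}
By Claim~\ref{cla-ring}(a), we need only consider a color $\gamma$ that is not missing in $X$. We make $\gamma$ missing in $X$ without recoloring any edge of $G[X]$.

Let $\alpha$ be missing at $x$, and let $P$ be the $(\alpha,\gamma)$-path from $x$. Its other end $z$ lies outside $X$, since neither $\alpha$ nor $\gamma$ is missing in $X\setminus\{x\}$. Let $w$ be the last vertex of $P$ in $X$, and let $\beta$ be missing at $w$. By~\eqref{eq-closed}, no edge colored $\alpha$ or $\beta$ leaves $X$. Thus the first edge of $P[w,z]$ has color $\gamma$, and we may interchange $\alpha$ and $\beta$ on all edges of $G-X$ (doing nothing if $\alpha=\beta$). Now $P[w,z]$ is the $(\beta,\gamma)$-path from $w$. Interchange $\beta$ and $\gamma$ on it, and call the resulting coloring $\psi$. Among the edges with an end in $X$, only the first edge of $P[w,z]$ has changed color, from $\gamma$ to $\beta$. In particular, $\gamma$ is missing at $w$ under $\psi$.

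Choose colors $\sigma,\tau\ne\beta$ that are missing under $\varphi$ at $x$ and $y$, respectively. They are still missing there under $\psi$. The $(\sigma,\tau)$-path from $x$ under $\varphi$ lies in $G[X]$ and ends at $y$, so it is also the $(\sigma,\tau)$-path from $x$ under $\psi$. By Claim~\ref{cla-ring}(b), $H_\psi$ and $H_\varphi$ have the same underlying simple graph. Hence $X_\psi=X$ and $H_\psi\subseteq R$. By Claim~\ref{cla-ring}(a), applied to $\psi$, there are $(n-1)/2$ edges of $R$ with color $\gamma$ under $\psi$. These edges have color $\gamma$ under $\varphi$ as well.
\end{proof}

By Claim~\ref{cla-full}, the ring graph $R$ has $q(n-1)/2$ colored edges in addition to $e$. A matching in $R$ has at most $(n-1)/2$ edges, so $\chi'(R)\ge q+1$. Since $R\subseteq G$, we conclude that $\chi'(R)=\chi'(G)$. This proves Theorem~\ref{thm-main}. \qed

\begin{thebibliography}{99}

\bibitem{CFJM}
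G.~Chen, A.~Fiujlaali, A.~Johnsen-Yu, and J.~McDonald.
On graphs with girth at least five achieving Steffen's edge coloring bound.
arXiv:2601.23274, 2026.

\bibitem{CGKPS}
G.~Chen, Y.~Gao, R.~Kim, L.~Postle, and S.~Shan.
Chromatic index determined by fractional chromatic index.
{\it J. Combin. Theory Ser. B}, 131:85--108, 2018. arXiv:1606.07927.

\bibitem{CHYZ}
G.~Chen, Y.~Hao, X.~Yu, and W.~Zang.
A short proof of the Goldberg--Seymour conjecture.
arXiv:2407.09403, 2024.

\bibitem{CJZ}
G.~Chen, G.~Jing, and W.~Zang.
Proof of the Goldberg--Seymour conjecture on edge-colorings of multigraphs.
{\it J. Comb. Optim.}, 50(3):Paper No.~23, 2025.

\bibitem{FST}
L.~M. Favrholdt, M.~Stiebitz, and B.~Toft.
Graph edge colouring: Vizing's theorem and Goldberg's conjecture.
Preprint No.~20, IMADA, University of Southern Denmark, 2006.

\bibitem{Gupta}
R.~P. Gupta.
{\it Studies in the Theory of Graphs}.
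PhD thesis, Tata Institute of Fundamental Research, Bombay, 1967.

\bibitem{Jing}
G.~Jing.
On edge coloring of multigraphs.
arXiv:2308.15588, 2023.

\bibitem{McDonald}
J.~McDonald.
{\it Multigraphs with High Chromatic Index}.
PhD thesis, University of Waterloo, 2009.

\bibitem{Scheide}
D.~Scheide.
Graph edge colouring: Tashkinov trees and Goldberg's conjecture.
{\it J. Combin. Theory Ser. B}, 100:68--96, 2010.

\bibitem{Steffen}
E.~Steffen.
A refinement of Vizing's theorem.
{\it Discrete Math.}, 218:289--291, 2000.

\bibitem{SSTF}
M.~Stiebitz, D.~Scheide, B.~Toft, and L.~M. Favrholdt.
{\it Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture}.
Wiley, Hoboken, NJ, 2012.

\bibitem{Tashkinov}
V.~A. Tashkinov.
On an algorithm for the edge coloring of multigraphs (in Russian).
{\it Diskretn. Anal. Issled. Oper. Ser. 1}, 7(3):72--85, 2000.

\bibitem{Vizing}
V.~G. Vizing.
On an estimate of the chromatic class of a $p$-graph (in Russian).
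{\it Diskret. Analiz}, 3:25--30, 1964.

\bibitem{West}
D.~B. West.
{\it Introduction to Graph Theory}.
Prentice Hall, Upper Saddle River, NJ, 1996.

\end{thebibliography}

\end{document}
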